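\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}

\keywords{Multiple zeta values, multiple $T$-values, motivic Lie algebra, period polynomials}
\subjclass[2020]{11M32}

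\title[Triple zeta values and multiple $T$-values]
{Triple zeta values and the multiple $T$-values of Kaneko and Tsumura}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaneko and Tsumura conjectured that every multiple zeta value is a rational linear combination of
their multiple $T$-values. We prove this, in every weight, for all multiple zeta values of depth at most three,
and for those of depth four and odd weight.
We first reduce the conjecture to a statement on the motivic Lie algebra of level two.
We then prove that statement up to the third step of the lower central series,
by combining a positivity argument on a four-dimensional torus with a $2$-adic argument on period polynomials.
The conjecture in arbitrary depth remains open.
\end{abstract}

\maketitle

\section{Introduction}

The values at positive integers of the Arakawa-Kaneko function $\xi$ \cite{AK},
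of the Kaneko-Tsumura function $\eta$ \cite{KT1}, and of Yamamoto's several-variable extension of $\eta$ \cite{Y}
are rational linear combinations of the multiple zeta values
\[
\zeta(k_1,\ldots,k_r)\coloneqq\sum_{0<m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
Here $\bk=(k_1,\ldots,k_r)$ is an \emph{admissible index}, that is, a sequence of positive integers with $k_r>1$.
Its \emph{weight} is $k_1+\cdots+k_r$ and its \emph{depth} is $r$.
When M.~Kaneko and H.~Tsumura developed a level two version of the function $\xi$ in \cite{KT2},
the place of the multiple zeta values was taken by the \emph{multiple $T$-values}
\[
T(k_1,\ldots,k_r)\coloneqq 2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_i\equiv i\bmod 2}}
\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
It is natural to ask whether the level two theory contains the original one.
Let $\calZ_k$ and $\calT_k$ be the $\Q$-spans of the numbers $\zeta(\bk)$ and $T(\bk)$ of weight $k$, respectively.
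On the basis of numerical experiments, Kaneko and Tsumura conjectured \cite[Conjecture 5.1]{KT3} that
\begin{equation}\label{eq:conj}
\calZ_k\subset\calT_k\qquad\text{for every }k.
\end{equation}

They made the same conjecture for Hoffman's multiple $t$-values, in which all $m_i$ are odd.
That case was proved by Murakami \cite{M}; see \cite{CHS} for an explicit refinement of his descent.
He showed that the $t$-values with all $k_i\ge2$ are themselves combinations of multiple zeta values,
and found a spanning set among them.
No such family is expected for the $T$-values.
By \cite[Conjecture 5.2]{KT3}, whose motivic form in depth at most three is established in \cite{M,XZ},
very few individual $T$-values should belong to $\calZ_k$.
In depth two, the sums of level two were related to period polynomials by Kaneko and Tasaka \cite{KTa}.
We know of no earlier result towards \eqref{eq:conj} which covers depth three in unbounded weight.

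\bigskip

The purpose of this paper is to prove the following part of \eqref{eq:conj}.

\begin{thm}\label{thm:main}
Let $\bk$ be an admissible index of weight $k$. Then $\zeta(\bk)\in\calT_k$ in each of the following cases:
\begin{enumerate}
\item the depth of $\bk$ is at most three;
\item the depth of $\bk$ is four and $k$ is odd;
\item all entries of $\bk$ are $2$ or $3$, and at most three of them are $3$;
\item $k\le 13$ or $k=15$.
\end{enumerate}
\end{thm}

All four cases come from one criterion (Theorem \ref{thm:criterion}), which also applies to alternating sums.
The proof uses motives, but the conclusion is an unconditional statement on real numbers.
We do not prove \eqref{eq:conj} in full; what remains is stated in Remark \ref{rem:open}.

The main difficulty is to show that a certain linear map on polynomials in three variables
has only an obvious kernel. Its source and target have about the same dimension,
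and its reduction modulo $2$ is degenerate, so the usual $2$-adic method of Deligne \cite{D} and Brown \cite{Br1}
does not apply directly. The new ingredient is an archimedean uniqueness statement (Lemma \ref{lem:torus}).
It reduces the problem to one in two variables, which can be solved $2$-adically.

\bigskip

The paper is arranged in the following way.
In \S2, we attach a Lie algebra $\fn$ to the $T$-values and show that it controls which numbers they span.
In \S3, we solve the functional equations for polynomials that will be needed; this section is elementary.
In \S4, we show that the elements of $\fn$ lead to these equations, and deduce Theorem \ref{thm:main}.

\section{Definition of the Lie algebra $\fn$}

We work with series in non-commuting letters $e_0,e_1,e_{-1}$, where $e_\alpha$ corresponds to the form $dt/(t-\alpha)$.
The \emph{depth} of a word is its degree in $e_1$ and $e_{-1}$.
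A prime denotes the automorphism which exchanges $e_1$ and $e_{-1}$. For an invertible series $G$, put
\begin{equation}\label{eq:circ}
G\circledast F\coloneqq F\bigl(e_0,\ Ge_1G^{-1},\ G'e_{-1}G'^{-1}\bigr)\,G.
\end{equation}
The infinitesimal form of this operation is
\[
\psi\circ F\coloneqq D_\psi F+F\psi,
\]
where $D_\psi$ is the derivation with
$D_\psi e_0=0$, $D_\psi e_1=[\psi,e_1]$ and $D_\psi e_{-1}=[\psi',e_{-1}]$.
The \emph{Ihara bracket} is
\begin{equation}\label{eq:Ihara}
\{\psi,\varphi\}\coloneqq\psi\circ\varphi-\varphi\circ\psi=D_\psi\varphi-D_\varphi\psi-[\psi,\varphi].
\end{equation}
It is homogeneous for the depth, and $\{e_1,\varphi\}=0$ for every $\varphi$.

Let $\calH$ be the graded algebra of motivic alternating multiple zeta values.
It is spanned by the coefficients of the group-like series
\[
\Phi=\sum_w I^\fm(0;w;1)\,w
\]
of motivic iterated integrals, regularized so that the coefficients of $e_0$ and $e_1$ vanish.
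The period map $\calH\to\R$ sends these coefficients to the usual iterated integrals.
We use the following facts, due to Deligne-Goncharov \cite[\S\S2, 5]{DG} and Deligne \cite{D};
see \cite{Gl} for an account in the present language.
\begin{itemize}
\item[(M1)] The element $\zeta^\fm(2)$ is not a zero divisor, and $\calA\coloneqq\calH/\zeta^\fm(2)\calH$
is the graded dual of the enveloping algebra $\calU$ of a free graded Lie algebra $\fg$.
The latter has one generator $\sigma_k$ in each odd weight $k\ge1$.
\item[(M2)] The coaction $\Delta\colon\calH\to\calA\otimes\calH$ is an algebra homomorphism.
It sends $\zeta^\fm(2)$ to $1\otimes\zeta^\fm(2)$ and induces the coproduct of $\calA$.
It is given by $\Delta\Phi=\Phi_\calA\circledast\Phi$, where $\Phi_\calA$ is the reduction of $\Phi$ to $\calA$.
\item[(M3)] We have $\mathrm{Li}^\fm_k(-1)=(2^{1-k}-1)\zeta^\fm(k)$ for $k\ge2$.
The generator $\sigma_k$ pairs non-trivially with $\zeta^\fm(k)$ for odd $k\ge3$, and $\sigma_1$ with $\log^\fm 2$.
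\end{itemize}

We identify $\psi\in\fg$ with the Lie polynomial obtained by applying it to the coefficients of $\Phi_\calA$.
The bracket of $\fg$ then becomes \eqref{eq:Ihara}.
The element $\psi$ acts on $\calH$ by the derivation $f\mapsto\psi f\coloneqq(\psi\otimes\mathrm{id})\Delta f$.
By (M2), this sends the coefficient of a word in $\Phi$ to the coefficient of the same word in $\psi\circ\Phi$.
By (M3), we may normalize the generators so that $\sigma_1=\frac12e_{-1}$ and
\begin{equation}\label{eq:sigma}
\sigma_k=\mathrm{ad}(e_0)^{k-1}\bigl(2^{k-1}e_1+(1-2^{k-1})e_{-1}\bigr)+(\text{terms of depth}\ge2)
\end{equation}
for $k\ge3$.

Now introduce letters $a,b,c$ by
\[
e_0=a,\qquad e_1=c+b,\qquad e_{-1}=c-b,
\]
and let $\overline F$ be the series in $a,b$ obtained from $F$ by setting $c=0$.
In $\overline\Phi$, the letters $a$ and $b$ correspond to $dt/t$ and $-2\,dt/(1-t^2)$.
By the integral expression of the $T$-values \cite[Theorem 2.1]{KT3},
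the coefficient of $ba^{k_1-1}\cdots ba^{k_r-1}$ in $\overline\Phi$ has the period $(-1)^rT(k_1,\ldots,k_r)$ if $k_r>1$.

\begin{defn}
Let $\calT^\fm\subset\calH$ be the span of $1$ and of the coefficients in $\overline\Phi$ of the words
which begin with $b$ and end with $a$. Put
\[
\fn\coloneqq\{\psi\in\fg\mid\overline\psi=0\}.
\]
\end{defn}

The space $\calT^\fm$ is a graded subalgebra, and the period map sends its weight $k$ part onto $\calT_k$.
It contains $\zeta^\fm(2)$, by (M3).

\begin{prop}\label{prop:descent}
If $f\in\calH$ is annihilated by $\fn$ and by $\sigma_1$, then $f\in\calT^\fm$.
\end{prop}
\begin{proof}
Let $\calT'$ be the subalgebra of $\calH$ spanned by all the coefficients of $\overline\Phi$,
and let $\calB$ be its image in $\calA$.
Since $\overline{G'}(a,b)=\overline G(a,-b)$, formula \eqref{eq:circ} shows that
$\overline{G\circledast F}$ depends on $G$ only through $\overline G$. Hence
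\begin{equation}\label{eq:coideal}
\Delta\calT'\subset\calB\otimes\calH.
\end{equation}
It follows that $\calB^\perp\subset\calU$ is a right ideal. It is also a coideal, because $\calB$ is a subalgebra.
Thus $\fn=\fg\cap\calB^\perp$ is a Lie subalgebra, and we have a surjection of connected graded coalgebras
\[
\calU/\fn\,\calU\longrightarrow\calU/\calB^\perp.
\]
By the Poincar\'e-Birkhoff-Witt theorem, the space of primitive elements of the source is $\fg/\fn$.
The map is injective on this space, and therefore injective.
So $\calB=(\fn\,\calU)^\perp$, which is the set of elements of $\calA$ annihilated by $\fn$.

We show by induction on the weight that a homogeneous $f\in\calH$ annihilated by $\fn$ belongs to $\calT'$.
Its image in $\calA$ lies in $\calB$, so $f=t+\zeta^\fm(2)f_1$ with $t\in\calT'$ and $f_1$ of smaller weight.
By \eqref{eq:coideal}, $\fn$ annihilates $t$. By (M1) and (M2), it then annihilates $f_1$, and the induction applies.

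Finally, shuffle regularization gives $\calT'=\calT^\fm[L]$, where $L$ is the coefficient of $b$ in $\overline\Phi$.
The elements $D_{\sigma_1}e_{\pm1}$ are multiples of $[e_1,e_{-1}]$, which vanishes at $c=0$. Hence
\[
\overline{\sigma_1\circ\Phi}=-\tfrac12\,\overline\Phi\,b.
\]
Thus $\sigma_1$ annihilates $\calT^\fm$, and $\sigma_1L=-\frac12$.
If $f=\sum_{j=0}^dt_jL^j$ with $t_j\in\calT^\fm$ and $t_d\neq0$, then $\sigma_1^df$ is a non-zero multiple of $t_d$.
So $\sigma_1f=0$ forces $d=0$.
\end{proof}

\begin{rem}
The first step of the proof is the standard correspondence between subgroups and coideal subalgebras.
It plays the role of the descent criteria of Glanois \cite{Gl}, but for a subgroup which need not be normal.
\end{rem}

\section{Functional equations for even polynomials}

Put $E\coloneqq\Q[u^2]$ and $E_+\coloneqq u^2E$.
We regard tensor products of these spaces as spaces of polynomials in several variables,
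and $\bigwedge^2E$ as the space of antisymmetric elements of $E\otimes E$.
For a polynomial $q$, let $q^+$ be the sum of those terms which involve all of its variables.
For $q\in E\otimes E$, put
\begin{align*}
(\delta q)(u,v)&\coloneqq q(u,u+v)-q(v,u+v),\\
(\lambda q)(u,v)&\coloneqq 2q(u,2v)-q(u,v)-q(u,0).
\end{align*}
Operators on polynomials in two variables act on a polynomial $q(x,u,v)$ through its last two variables.
We write $q^\tau(x,u,v)\coloneqq q(u,x,v)$.
To a polynomial $K(x,u,v)$ we attach the polynomial in four variables
\[
\Theta K\coloneqq\sum_{i\in\Z/4\Z}\bigl(K(u_i,u_{i+2},u_{i+3})-K(u_{i+1},u_{i+2},u_{i+3})\bigr).
\]
The hyperplane $u_0+u_1+u_2+u_3=0$ is denoted by $W$.

Everything in this section rests on the next lemma.

\begin{lem}\label{lem:torus}
Let $P\in E^{\otimes4}$ satisfy $P^+=0$. If $P$ vanishes on $W$, then $P=0$.
\end{lem}
\begin{proof}
Being even in each variable, $P$ is divisible by all eight linear forms $u_0\pm u_1\pm u_2\pm u_3$.
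Put $z_i=u_i^2$ and
\[
R=2\sum_iz_i^2-\Bigl(\sum_iz_i\Bigr)^2,\qquad N=z_0z_1z_2z_3.
\]
The product of the four forms with an even number of minus signs is $R+8u_0u_1u_2u_3$,
and the product of the other four is $R-8u_0u_1u_2u_3$. Therefore
\[
P=(R^2-64N)\,Q
\]
for a polynomial $Q$ in $z_0,\ldots,z_3$.

Since $P^+=0$, the polynomials $P$ and $NQ$ have no monomial in common.
They are thus orthogonal with respect to the Haar measure $d\mu$ of the torus $|z_0|=\cdots=|z_3|=1$.
This means that
\begin{equation}\label{eq:integral}
\int\Bigl(64-\frac{R^2}{N}\Bigr)|Q|^2\,d\mu=0.
\end{equation}
Let $J$ be the $4\times4$ matrix with all entries $1$.
Then $R=2\,{}^t\!z\,(I-\frac12J)\,z$, and $I-\frac12J$ is a real orthogonal matrix.
On the torus, the Cauchy-Schwarz inequality gives $|R|\le2\|z\|^2=8$.
Hence the real part of $64-R^2/N$ is non-negative there.
It is positive near $z=(1,\sqrt{-1},-1,-\sqrt{-1})$, where $R=0$.
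By \eqref{eq:integral}, $Q$ vanishes on a non-empty open subset of the torus, and so $Q=0$.
\end{proof}

\begin{cor}\label{cor:Theta}
Suppose that $K\in E_+\otimes\bigwedge^2E$ and that $\Theta K$ vanishes on $W$.
Then $K^+$ is alternating in its three variables, and $K(x,u,0)$ is antisymmetric in $x$ and $u$.
\end{cor}
\begin{proof}
Each summand of $\Theta K$ involves only three variables, so $\Theta K=0$ by Lemma \ref{lem:torus}.
The terms involving exactly $u_1,u_2,u_3$ give $K^+(u_3,u_1,u_2)=K^+(u_1,u_2,u_3)$.
Together with the antisymmetry in the last two variables, this shows that $K^+$ is alternating.
With $f(x,u)=K(x,u,0)\in E_+\otimes E_+$, we have
\begin{equation}\label{eq:split}
K(x,u,v)=K^+(x,u,v)+f(x,u)-f(x,v).
\end{equation}
The terms of $\Theta K$ involving exactly $u_0,u_2$ add up to $2f(u_0,u_2)+2f(u_2,u_0)$, which must vanish.
\end{proof}

The polynomial $\delta q$ is antisymmetric, but in general it is not even in each variable.
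We single out the case in which it is.

\begin{defn}
Let $\calP$ be the space of $q\in E_+\otimes E$ such that $(\delta q)(u,v)$ is even in $v$,
or equivalently $\delta q\in\bigwedge^2E$. For $q\in\calP$, put
\[
(Mq)(u,v)\coloneqq(\lambda q-\delta q)^+(u,v/2).
\]
\end{defn}

\begin{lem}\label{lem:Hecke}
We have $M\calP\subset\calP$. If $q\in\calP$ and $Mq=0$, then $q$ does not depend on its second variable.
\end{lem}
\begin{proof}
Put $h=q+\delta q\in E\otimes E$. As $\delta q$ is even in its second variable,
\[
(\delta q)(s+t,s)=(\delta q)(s+t,-s)=q(s+t,t)-q(s,t).
\]
Combining this with the same identity for $s$ and $t$ exchanged, we get
\begin{equation}\label{eq:h}
h(s+t,s)-h(s+t,t)=q(t,s)-q(s,t).
\end{equation}
Let $h_1(u,v)=h(u,v/2)$. For $u=s+t$ and $v=s-t$, we have
\begin{multline*}
(\delta h_1)(u,v)-(\delta h_1)(u,-v)\\
=\bigl(h(s+t,s)-h(s+t,t)\bigr)-\bigl(h(s-t,s)-h(s-t,-t)\bigr).
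\end{multline*}
This vanishes, because the right hand side of \eqref{eq:h} is even in $t$.
Now $Mq=(2q-h_1)^+$, and $\delta$ sends even polynomials in only one of the two variables into $\bigwedge^2E$.
Hence $Mq\in\calP$.

Polynomials in $E_+\otimes1$ belong to $\calP$ and are annihilated by $M$.
So it remains to derive a contradiction from $q=q^+\neq0$ and $Mq=0$.
We may assume that $q$ is homogeneous of degree $d$ and has coprime integer coefficients.
The equation $Mq=0$ says that
\[
h(u,v)=2q(u,2v)+\alpha u^d+\beta v^d
\]
with integers $\alpha,\beta$. Since $v^2$ divides $q$, we have $2q(u,2v)\equiv0\pmod8$.
From \eqref{eq:h} and from the antisymmetry of $\delta q$, respectively, we obtain
\begin{align*}
q(t,s)-q(s,t)&\equiv\beta(s^d-t^d)\pmod 8,\\
q(t,s)+q(s,t)&\equiv(\alpha+\beta)(s^d+t^d)\pmod 8.
\end{align*}
The monomials $s^d$ and $t^d$ do not occur in $q$. Adding the two congruences therefore gives $2q\equiv0\pmod8$,
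which is a contradiction.
\end{proof}

We pass to three variables. Let $q\in E^{\otimes3}$ and $S=q+q^\tau$.
On $W$ we have $u_0+u_1=-(u_2+u_3)$. Writing $w$ for this quantity, we find that on $W$
\begin{equation}\label{eq:four}
\begin{split}
&\delta q(u_0,u_2,u_3)-\delta q(u_1,u_2,u_3)+\delta q(u_2,u_0,u_1)-\delta q(u_3,u_0,u_1)\\
&\qquad=S(u_0,u_2,w)-S(u_0,u_3,w)-S(u_1,u_2,w)+S(u_1,u_3,w).
\end{split}
\end{equation}
The polynomial $\Theta\delta q$ is the sum of the left hand side and its image under $u_i\mapsto u_{i+1}$.
In particular, the restriction of $\Theta\delta q$ to $W$ depends only on $S$.

\begin{lem}\label{lem:antisym}
If $\Omega\in E_+\otimes\calP$ and $\Omega+\Omega^\tau=0$, then $\Omega$ does not depend on its third variable.
\end{lem}
\begin{proof}
We have $\delta\Omega\in E_+\otimes\bigwedge^2E$.
For $q=\Omega$, the left hand side of \eqref{eq:four} vanishes on $W$, hence identically by Lemma \ref{lem:torus}.
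Its four summands involve four different triples of variables, so $(\delta\Omega)^+=0$.
As in \eqref{eq:split}, we get $\delta\Omega(x,u,v)=f(x,u)-f(x,v)$ with $f\in E_+\otimes E_+$.

The polynomial $g(x,u,w)=\Omega(x,u,w)-f(x,u)$ then satisfies $\delta g=0$.
By evenness, this means $g(x,u,w)=g(x,u-w,w)$.
Thus $g$ does not depend on $u$. It vanishes at $u=0$, and so $g=0$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $S\in E_+\otimes E_+\otimes E$ satisfy $S^\tau=S$, and suppose that
\[
S^\flat(u,v)\coloneqq S(u,u,u+v)-2S(u,v,u+v)+S(v,v,u+v)
\]
is even in $v$. Then $S=\Omega+\Omega^\tau$ for some $\Omega\in E_+\otimes\calP$.
\end{lem}
\begin{proof}
We count dimensions in a fixed degree $2n$, $n\ge1$.
The $\tau$-invariant elements of $E_+\otimes E_+\otimes E$ of this degree form a space of dimension
\[
d=\sum_{m=2}^n\lfloor m/2\rfloor.
\]
Let $V$ be the subspace on which $S^\flat$ is even in $v$, and put $e=\lfloor(n-1)/2\rfloor$.
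There are $e$ pairs $1\le i\le j$ with $i+j=n-1$.
For $S(x,u,w)=(x^{2i}u^{2j}+x^{2j}u^{2i})w^2$, the part of $S^\flat$ which is odd in $v$ equals
\[
4uv\,(u^{2i}-v^{2i})(u^{2j}-v^{2j}).
\]
These $e$ polynomials are linearly independent. Hence $\dim V\le d-e$.

The map $\Omega\mapsto\Omega+\Omega^\tau$ sends the degree $2n$ part of $E_+\otimes\calP$ into $V$, because
\[
(\Omega+\Omega^\tau)^\flat(u,v)=2\,\delta\Omega(u,u,v)-2\,\delta\Omega(v,u,v).
\]
By Lemma \ref{lem:antisym}, its kernel consists of antisymmetric elements of $E_+\otimes E_+$,
and so has dimension at most $e$.

In degree $2m$, the space $E_+\otimes E$ has dimension $m$.
The part of $\delta q$ which is odd in $v$ is antisymmetric and odd in both variables,
and such polynomials form a space of dimension $\lfloor m/2\rfloor$.
Thus $\calP$ has dimension at least $\lfloor(m+1)/2\rfloor$ in degree $2m$.
The source of our map therefore has dimension at least $\sum_{m=1}^{n-1}\lfloor(m+1)/2\rfloor=d$.
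Its image has dimension at least $d-e$, and must be the whole of $V$.
\end{proof}

We can now solve the two equations which will arise in \S4.

\begin{prop}\label{prop:equations}
\begin{enumerate}
\item If $q\in E_+\otimes E$ and $\delta q=\lambda q$, then $q=0$.
\item Let $q\in E_+\otimes E_+\otimes E$ satisfy $\lambda q\in E_+\otimes\bigwedge^2E$.
If $\Theta(\delta q-\lambda q)$ vanishes on $W$, then $q+q^\tau=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The equation implies that $q\in\calP$ and $Mq=0$.
By Lemma \ref{lem:Hecke}, $q(u,v)=f(u)$ with $f\in E_+$.
The equation now reads $f(u)-f(v)=0$, so $f=0$.

(2) Put $S=q+q^\tau$, and evaluate at the point $(u,-u,v,-v)$ of $W$.
By \eqref{eq:four}, the value of $\Theta\delta q$ is $-S^\flat(u,-v)$.
The value of $\Theta\lambda q$ is even in $v$, since $\Theta\lambda q\in E^{\otimes4}$.
So Lemma \ref{lem:lift} provides $\Omega\in E_+\otimes\calP$ with $\Omega+\Omega^\tau=S$.

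The polynomials $\Theta\delta\Omega$ and $\Theta\delta q$ agree on $W$.
Hence Corollary \ref{cor:Theta} applies to
\[
K=\lambda q-\delta\Omega\in E_+\otimes{\textstyle\bigwedge^2}E,
\]
and $K^+$ changes sign under $\tau$.
The polynomial $\lambda(q-\Omega)$ also changes sign under $\tau$, and each of its terms involves all three variables.
Consequently
\[
(\lambda\Omega-\delta\Omega)^+=K^+-\lambda(q-\Omega)
\]
changes sign under $\tau$, and so does $M\Omega$.

By Lemma \ref{lem:Hecke}, $M\Omega$ belongs to $E_+\otimes\calP$.
By Lemma \ref{lem:antisym}, it does not depend on the third variable.
But it is divisible by that variable, so $M\Omega=0$.
Lemma \ref{lem:Hecke} now shows that $\Omega(x,u,v)=f(x,u)$ with $f\in E_+\otimes E_+$.
Then $K(x,u,0)=-f(x,u)$, and this is antisymmetric by Corollary \ref{cor:Theta}.
We conclude that $S=\Omega+\Omega^\tau=0$.
\end{proof}

\begin{rem}
The space $\calP$ is a version of the space of even period polynomials for $\Gamma_0(2)$ (compare \cite{KTa}),
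and Lemma \ref{lem:Hecke} is modelled on the action of the Hecke operator at $2$.
Lemma \ref{lem:antisym} is an analogue of the vanishing of modular symbols in rank three.
The idea that such vanishing governs depth three is due to Goncharov \cite{Go}.
The last step in the proof of Lemma \ref{lem:torus} is the classical argument that a Toeplitz operator
is injective if its symbol has positive real part almost everywhere.
No result from these theories is used in our proofs.
\end{rem}

\section{Application to multiple zeta values}

Let $\fg=C^1\supset C^2\supset\cdots$ be the lower central series of $\fg$.
The elements of $C^r$ involve only words of depth at least $r$.
We compute $\overline\psi$ in lowest depth for $r=2$ and $3$,
using the polynomial description of the depth-graded Ihara bracket (compare \cite{Br2}).

Put $\partial=\mathrm{ad}(a)$. For $F\in E$, define
\[
\widetilde F(u)\coloneqq2F(2u)-F(u)-F(0),\qquad s_F\coloneqq F(\partial)c+\widetilde F(\partial)b.
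\]
The map $F\mapsto\widetilde F$ annihilates the constants and is bijective on $E_+$.
For odd $k\ge3$ and $F=u^{k-1}$, the element $s_F$ is the depth one part of $\sigma_k$, by \eqref{eq:sigma}.
For $F=1$, it is $c=\sigma_1+\frac12e_1$.
Since $e_1$ is central, the depth $r$ part of a bracket of $r\ge2$ generators
is the same bracket of the corresponding elements $s_F$.

We identify the span of the generators with $E$ by $\sigma_k\leftrightarrow u^{k-1}$,
and write $\sigma(F)$ for the element corresponding to $F$. Thus $\sigma(1)=\sigma_1$.
Define linear maps $p\mapsto\psi_p$ on $\bigwedge^2E$ and on $E\otimes\bigwedge^2E$ by
\begin{align*}
F(u)G(v)-G(u)F(v)&\longmapsto\{\sigma(F),\sigma(G)\},\\
H(x)\bigl(F(u)G(v)-G(u)F(v)\bigr)&\longmapsto\{\sigma(H),\{\sigma(F),\sigma(G)\}\}.
\end{align*}
Their images are the parts of $\fg$ of degree two and three in the generators.
Finally, we encode a product $(\partial^{i_1}b)\cdots(\partial^{i_r}b)$ by the monomial $u_1^{i_1}\cdots u_r^{i_r}$.
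This is legitimate, since these products are linearly independent.

\begin{lem}\label{lem:formula}
Let $p$ belong to $\bigwedge^2E$ or to $E\otimes\bigwedge^2E$.
Let $q$ be obtained from $p$ by applying $F\mapsto\widetilde F$ in every variable except the last.
\begin{enumerate}
\item In the first case, the depth two part of $\overline{\psi_p}$ is $(\delta q-\lambda q)(u_1,u_2)$.
\item In the second case, the depth three part of $\overline{\psi_p}$ is $\Theta(\delta q-\lambda q)$,
with $u_0=-u_1-u_2-u_3$.
\end{enumerate}
\end{lem}
\begin{proof}
The prime acts by $b\mapsto-b$. If $\psi^{\mathrm{e}}$ and $\psi^{\mathrm{o}}$ are the parts of $\psi$
of even and odd degree in $b$, then
\[
D_\psi c=[\psi^{\mathrm{e}},c]+[\psi^{\mathrm{o}},b],\qquad
D_\psi b=[\psi^{\mathrm{e}},b]+[\psi^{\mathrm{o}},c].
\]
Moreover, $D_\psi$ commutes with $\partial$.

Let $\varphi=\{s_F,s_G\}$. By \eqref{eq:Ihara}, its part of degree two in $b$ is encoded by the antisymmetric polynomial
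\[
\kappa(u,v)=\bigl(\widetilde F(u)-\widetilde F(v)\bigr)G(u+v)-\widetilde F(u)\widetilde G(v)-(F\leftrightarrow G),
\]
where the last symbol stands for all the preceding terms with $F$ and $G$ exchanged.
This proves (1).
If we encode $(\partial^ic)(\partial^jb)$ by $z^iv^j$, the terms of $\varphi$ of this shape give
\[
\widetilde G(z+v)\bigl(F(z)-\widetilde F(v)\bigr)-F(z)\widetilde G(v)-(F\leftrightarrow G)=\kappa(v,-z-v).
\]
Since $\varphi$ is a Lie polynomial, the products $(\partial^jb)(\partial^ic)$ have the opposite coefficients.

Put $\rho(u,v)=\widetilde H(u)-\widetilde H(v)$.
After setting $c=0$, the element $D_{s_H}c$ is encoded by $\rho$, while $D_{s_H}b$ and $D_\varphi c$ vanish,
and $D_\varphi b$ becomes $[\overline\varphi,b]$. Therefore
\begin{align*}
\overline{D_{s_H}\varphi}&=\rho(u_1,u_2)\kappa(u_3,u_0)+\rho(u_2,u_3)\kappa(u_0,u_1),\\
\overline{D_\varphi s_H}&=\widetilde H(u_0)\bigl(\kappa(u_1,u_2)-\kappa(u_2,u_3)\bigr),\\
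\overline{[s_H,\varphi]}&=\widetilde H(u_1)\kappa(u_2,u_3)-\widetilde H(u_3)\kappa(u_1,u_2).
\end{align*}
Subtracting the last two lines from the first, we obtain
\[
\overline{\{s_H,\varphi\}}=\sum_{i\in\Z/4\Z}\rho(u_i,u_{i+1})\,\kappa(u_{i+2},u_{i+3}).
\]
This is $\Theta$ applied to $\widetilde H(x)\kappa(u,v)$, which proves (2).
\end{proof}

\begin{thm}\label{thm:criterion}
We have
\[
\fn\subset\{\sigma_1,C^2\}+C^4.
\]
Consequently, every element of $\calH$ which is annihilated by $\sigma_1$, by $\{\sigma_1,C^2\}$ and by $C^4$
belongs to $\calT^\fm$.
\end{thm}
\begin{proof}
Let $\psi\in\fn$ be homogeneous for the weight.
Write $\psi=\psi_1+\psi_2+\cdots$, where $\psi_r$ has degree $r$ in the generators.
Each $\overline{\sigma_k}$ has a non-zero part of depth one, so $\psi_1=0$.
The depth two part of $\overline{\psi_2}$ must then vanish. Write $\psi_2=\psi_p$.
Lemma \ref{lem:formula}(1) and Proposition \ref{prop:equations}(1) give $q=0$.
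Thus $p$ does not depend on its first variable, and $p=0$ by antisymmetry.

It follows that the depth three part of $\overline{\psi_3}$ vanishes.
Write $\psi_3=\psi_p$ with $p\in E\otimes\bigwedge^2E$, and decompose
\[
p(x,u,v)=p(0,u,v)+\bigl(f(x,u)-f(x,v)\bigr)+p^+(x,u,v)
\]
with $f\in E_+\otimes E_+$. Let $q$ be as in Lemma \ref{lem:formula}.
The polynomial $\lambda q$ is obtained from $p$ by applying $F\mapsto\widetilde F$ in all three variables,
so it lies in $E_+\otimes\bigwedge^2E$.
By Lemma \ref{lem:formula}(2) and Proposition \ref{prop:equations}(2), we have $q+q^\tau=0$.
Since $F\mapsto\widetilde F$ is bijective on $E_+$, the polynomial $f(x,u)+p^+(x,u,v)$ changes sign under $\tau$.
Hence $f$ is antisymmetric and $p^+$ is alternating.

The first summand of $p$ contributes an element of $\{\sigma_1,C^2\}$.
The second contributes a linear combination of the elements
\[
\{\sigma(H),\{\sigma(F),\sigma_1\}\}-\{\sigma(F),\{\sigma(H),\sigma_1\}\}=\{\{\sigma(H),\sigma(F)\},\sigma_1\}.
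\]
The third contributes zero, by the Jacobi identity.
This proves the inclusion, and the last assertion follows from Proposition \ref{prop:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\calZ^\fm\subset\calH$ be the span of the motivic multiple zeta values,
that is, of the coefficients in $\Phi$ of the words without $e_{-1}$.
Each $D_\psi$ preserves the ideal generated by $e_{-1}$.
Modulo this ideal, $\psi\circ\Phi$ depends only on the classes of $\psi$ and $\Phi$.
Hence $\calZ^\fm$ is stable under $\fg$, and the Lie ideal generated by $\sigma_1=\frac12e_{-1}$ annihilates it.
By Theorem \ref{thm:criterion} and the period map, it is enough to show in each case that
$\psi\,\zeta^\fm(\bk)=0$ for every homogeneous $\psi\in C^4$.

(1) The series $\psi\circ\Phi$ involves only words of depth at least four.

(2) The depth zero part of $\Phi$ is $1$, so $\psi\circ\Phi$ and $\psi$ have the same part of depth four.
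We may thus assume that $\psi$ has weight $k$.
A bracket of four generators has even weight. As $k$ is odd, $\psi$ lies in $C^5$ and has no part of depth four.

(3) Let $\mathcal{F}_\ell$ be the span of the elements $\zeta^\fm(\bk)$ with entries in $\{2,3\}$ and at most $\ell$ entries
equal to $3$, and let $\mathcal{F}_{-1}=0$.
Brown \cite[\S5]{Br1} proved that the elements of odd weight of the motivic Lie algebra
send $\mathcal{F}_\ell$ into $\mathcal{F}_{\ell-1}$.
Hence any composite of four generators annihilates $\mathcal{F}_3$.

(4) We may assume that $\psi$ is a bracket of $\sigma_3,\sigma_5,\ldots$ only.
A non-zero bracket of at least four of these has weight $14$ or weight at least $16$.
So $\psi\,\zeta^\fm(\bk)$ is an element of $\calZ^\fm$ of negative weight or of weight one, and it vanishes.
\end{proof}

The criterion also shows that the $T$-values span most of the alternating sums
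\[
\sum_{0<m_1<\cdots<m_r}\frac{(\pm1)^{m_1}\cdots(\pm1)^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}
\]
of depth $r\le3$. For odd weight $k$, their motivic versions span a space whose dimension has order $k^2$, by \cite{D}.

\begin{cor}
The convergent alternating sums of weight $k$ and depth at most three span a subspace of $\R/\calT_k$ of dimension $O(k)$.
\end{cor}
\begin{proof}
Let $V\subset\calH$ be the span of their motivic versions. It is annihilated by $C^4$.
The space $\sigma_1V$ lies in the span of the coefficients of $\Phi$ of weight $k-1$ and depth at most two.
By shuffle regularization, the words not beginning with $e_0$ suffice for this span, so its dimension is $O(k)$.
As in case (2) above, a homogeneous element of $C^3$ annihilates $V$ unless it has weight $k$.
There are only $O(k)$ brackets $\{\sigma_1,\{\sigma_i,\sigma_j\}\}$ of that weight.
By Theorem \ref{thm:criterion}, $V\cap\calT^\fm$ has codimension $O(k)$ in $V$.
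\end{proof}

\begin{rem}\label{rem:open}
By Proposition \ref{prop:descent}, the whole of \eqref{eq:conj} would follow
if $\fn$ were contained in the Lie ideal generated by $\sigma_1$.
Theorem \ref{thm:criterion} proves this inclusion modulo $C^4$.
We have not been able to solve the corresponding functional equations in four or more variables.
\end{rem}

\begin{thebibliography}{KTa}

\bibitem[AK]{AK} T.~Arakawa and M.~Kaneko,
Multiple zeta values, poly-Bernoulli numbers, and related zeta functions,
Nagoya Math. J. \textbf{153} (1999), 189--209.

\bibitem[Br1]{Br1} F.~Brown,
Mixed Tate motives over $\Z$,
Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem[Br2]{Br2} F.~Brown,
Depth-graded motivic multiple zeta values,
Compos. Math. \textbf{157} (2021), 529--572.

\bibitem[CHS]{CHS} S.~Charlton, M.~E.~Hoffman and N.~Sato,
An explicit Galois descent for multiple $t$-values of maximal height,
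arXiv:2605.10262.

\bibitem[D]{D} P.~Deligne,
Le groupe fondamental unipotent motivique de $\mathbf{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$,
Publ. Math. IH\'ES \textbf{112} (2010), 101--141.

\bibitem[DG]{DG} P.~Deligne and A.~B.~Goncharov,
Groupes fondamentaux motiviques de Tate mixte,
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 1--56.

\bibitem[Gl]{Gl} C.~Glanois,
Motivic unipotent fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$ and Galois descents,
J. Number Theory \textbf{160} (2016), 334--384.

\bibitem[Go]{Go} A.~B.~Goncharov,
Multiple polylogarithms, cyclotomy and modular complexes,
Math. Res. Lett. \textbf{5} (1998), 497--516.

\bibitem[KTa]{KTa} M.~Kaneko and K.~Tasaka,
Double zeta values, double Eisenstein series, and modular forms of level 2,
Math. Ann. \textbf{357} (2013), 1091--1118.

\bibitem[KT1]{KT1} M.~Kaneko and H.~Tsumura,
Multi-poly-Bernoulli numbers and related zeta functions,
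Nagoya Math. J. \textbf{232} (2018), 19--54.

\bibitem[KT2]{KT2} M.~Kaneko and H.~Tsumura,
Zeta functions connecting multiple zeta values and poly-Bernoulli numbers,
Adv. Stud. Pure Math. \textbf{84} (2020), 181--204.

\bibitem[KT3]{KT3} M.~Kaneko and H.~Tsumura,
On multiple zeta values of level two,
Tsukuba J. Math. \textbf{44} (2020), 213--234; arXiv:1903.03747.

\bibitem[M]{M} T.~Murakami,
On Hoffman's $t$-values of maximal height and generators of multiple zeta values,
Math. Ann. \textbf{382} (2022), 421--458.

\bibitem[XZ]{XZ} C.~Xu and J.~Zhao,
Ramified and unramified motivic multiple $t$-, $T$- and $S$-values,
arXiv:2310.16041.

\bibitem[Y]{Y} S.~Yamamoto,
Multiple zeta functions of Kaneko-Tsumura type and their values at positive integers,
arXiv:1607.01978.

\end{thebibliography}

\end{document}
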